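\documentclass[oneside,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\renewcommand{\b}{\mathfrak b}
\newcommand{\hn}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\jet}{\mathsf j}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SO}{\operatorname{SO}}
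\newcommand{\Ort}{\operatorname{O}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Volume}{\,\textup{dVol}_\g}
\newcommand{\step}[1]{\bigskip\noindent\emph{#1}\medskip}

\begin{document}

\title{Quantitative rigidity for shells in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Configurations of a shell whose stretching and bending energies tend to zero are known to approach the stress-free configurations. We study the rate of this convergence, for an arbitrary complete ambient manifold and in every codimension. For $1<p<\infty$, we prove that the linear $L^p$ estimate of Friesecke--James--M\"uller type holds if and only if the infinitesimal isometries of the shell are unobstructed. This condition holds for every hypersurface in an Einstein manifold, for every shell in a space of constant curvature, and for every shell of dimension at least two in a closed manifold with a generic metric. For $p=1$ the estimate holds with a logarithmic loss, which is sharp. A H\"older estimate holds whenever the ambient metric is analytic, whereas for smooth metrics the convergence can be arbitrarily slow. The positive results follow from an estimate that requires no geometric assumption: every configuration lies within linear distance of a fixed finite-dimensional family.
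\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A hypersurface in a Riemannian manifold is determined by its two fundamental forms, together with its position and tangent frame at one point. Elasticity calls for a stable version of this fact: if the fundamental forms of an immersion are $\e$-close in $L^p$ to prescribed ones, how close is it to an immersion that realizes them exactly?

Let $(\M,\g)$ be a compact, connected, oriented $d$-dimensional Riemannian manifold with Lipschitz (possibly empty) boundary. Let $\b$ be a symmetric tensor field on $\M$, the reference second fundamental form, and let $S$ be the corresponding shape operator. Suppose first that the ambient space $(\N,\h)$ is closed, connected, oriented and of dimension $d+1$. Alpern, Kupferman and Maor \cite{AKM22} studied the energy
\begin{equation}\label{eq:E1}
\E_p(f)=\int_\M\Big(\dist^p(df,\Ort(\g,\h))+|df\circ(S-S_f)|^p\Big)\Volume
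\end{equation}
on the space $\Imm_p(\M;\N)$ of maps $f\in W^{1,p}(\M;\N)$ that have rank $d$ a.e.\ and whose oriented unit normal $\hn_f$ belongs to $W^{1,p}(\M;T\N)$. Here $S_f$ is defined by $\nabla\hn_f=-df\circ S_f$. Their main theorem is qualitative:

\begin{quote}
\emph{If $\N$ has constant sectional curvature, $1\le p<\infty$ and $\E_p(f_j)\to0$, then along a subsequence $f_j$ and $\hn_{f_j}$ converge in $W^{1,p}$ to $f$ and $\hn_f$, where $f$ is a smooth isometric immersion with second fundamental form $\b$.}
\end{quote}

The curvature assumption was removed in \cite{AKM24}. A rate of convergence, on the other hand, is to our knowledge available only for Euclidean space \cite{AKM24} and the round sphere \cite{LN26}.

Denote by $\Z$ the set of immersions of zero energy, and by $\dist_p(f,f')$ the $W^{1,p}(\M;T\N)$ distance between $\hn_f$ and $\hn_{f'}$; it also controls the $W^{1,p}$ distance between $f$ and $f'$. In the setting of \cite{AKM22}, our results read as follows.

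\begin{theorem}\label{thm:hyp}
Let $\M$ and $\N$ be as above, and suppose that $\Z\neq\emptyset$. For $f\in\Imm_p(\M;\N)$ write $\e=\E_p(f)^{1/p}$. The constants below do not depend on $f$.
\begin{enumerate}[label=(\alph*)]
\item If $\h$ is an Einstein metric, then
\[
\dist_p(f,\Z)\le C\e\quad\text{for }1<p<\infty,\qquad
\dist_1(f,\Z)\le C\e\log(2+1/\e)\quad\text{for }p=1.
\]
For $d\ge2$ the same holds for all $\h$ in an open dense set of metrics on $\N$, which does not depend on $(\M,\g,\b)$.
\item If $\h$ is real-analytic and $1\le p<\infty$, then $\dist_p(f,\Z)\le C(\e+\e^\alpha)$ for some $\alpha\in(0,1]$.
\item The logarithm in (a) cannot be improved, the exponent in (b) has no positive universal lower bound, and no rate of convergence is valid for all smooth $\h$.
\end{enumerate}
\end{theorem}

Here Einstein means that $\Ric=\lambda\h$ for a constant $\lambda$. We derive Theorem~\ref{thm:hyp} from a characterization of the linear estimate, which holds in any codimension $k\ge0$ and for non-compact targets. From now on $(\N,\h)$ is complete, connected, oriented, without boundary, and of dimension $n=d+k$.

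\begin{definition}\label{def:shell}
A \textbf{shell} consists of $(\M,\g)$, an oriented Euclidean vector bundle $V\to\M$ of rank $k$ with a metric connection, and a symmetric $V$-valued bilinear form $\b$ on $T\M$. For $\eta\in V$ define $S_\eta$ by $(S_\eta v,v')=(\b(v,v'),\eta)$.

A \textbf{configuration} is a pair $u=(f,\nu)$ of class $W^{1,p}$, where $f:\M\to\N$ and $\nu(x)\in\Hom(V_x,T_{f(x)}\N)$. Set
\[
Q_u=df\oplus\nu:T\M\oplus V\to T\N,\qquad \beta_u(v)\eta=(\nabla_v\nu)\eta+df(S_\eta v).
\]
The \textbf{energy} of $u$ is
\[
\E_p(u)=\int_\M\Big(\dist^p(Q_u,\SO)+|\beta_u|^p\Big)\Volume,
\]
where $\SO$ is the set of orientation-preserving isometries $T_x\M\oplus V_x\to T_{f(x)}\N$. We write $\e_p(u)=\E_p(u)^{1/p}$ and $\Z=\{u:\E_p(u)=0\}$.
\end{definition}

The Sobolev class and the distance $\dist_p$ are specified in Section~\ref{sec:sobolev}. We call $u$ \emph{adapted} if, almost everywhere, $\det Q_u>0$ and $\nu$ is an isometry onto the normal space of $f$. For $k=1$, the adapted configurations are the pairs $(f,\hn_f)$ with $f\in\Imm_p(\M;\N)$, and their energy is \eqref{eq:E1}. For $k=0$ we obtain the energy $\int\dist^p(df,\SO)$ of bulk elasticity.

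To prevent escape to infinity, we fix a compact set $K\subset\N$ and call $u$ \emph{anchored} in $K$ if $\Vol f^{-1}(K)\ge\frac12\Vol\M$. If $\N$ is closed we take $K=\N$, and this is no restriction. Constants may depend on the shell, $\N$, $K$ and $p$.

\begin{theorem}\label{thm:reduction}
Consider any shell and any $\N$ as above.
\begin{enumerate}[label=(\alph*)]
\item The elements of $\Z$ are smooth up to the boundary. For $1\le p<\infty$, every sequence of anchored configurations with $\E_p(u_j)\to0$ has a subsequence converging in $\dist_p$ to an element of $\Z$.
\item Let $1<p<\infty$, $r\ge2$ and $\Z\ne\emptyset$. There is a set $\mathcal F$ of $C^r$ configurations, which is a finite union of smooth images of closed balls of dimension at most $n(n+1)/2$, such that for every anchored $u$ there exists $u'\in\mathcal F$ with
\[
\dist_p(u,u')+\e_p(u')\le C\e_p(u).
\]
\end{enumerate}
\end{theorem}

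Part (b) reduces the question of rates to a finite-dimensional one. Its answer involves the following notion.

\begin{definition}\label{def:unobstructed}
An \textbf{infinitesimal isometry} of $u_0\in\Z$ is the initial velocity of a smooth family of configurations $u_t$ for which $\dist(Q_{u_t},\SO)+|\beta_{u_t}|=O(t^2)$. These form a vector space $\kk(u_0)$ of dimension at most $n(n+1)/2$. We call $u_0$ \textbf{unobstructed} if there is a continuous injection from a neighborhood of $0$ in $\kk(u_0)$ into $\Z$, with the uniform topology, that maps $0$ to $u_0$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose that $\Z\neq\emptyset$.
\begin{enumerate}[label=(\alph*)]
\item For $1<p<\infty$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every element of $\Z$ is unobstructed.
\item For every compact $K$ there is $C$ such that all $u$ anchored in $K$ satisfy
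\begin{equation}\label{eq:linear}
\dist_p(u,\Z)\le C\e_p(u).
\end{equation}
\item Statement (ii) holds for adapted configurations of class $C^2$.
\end{enumerate}
\item If (i) holds, then $\dist_1(u,\Z)\le C\e_1(u)\log(2+1/\e_1(u))$ for all anchored $u$.
\item If $\h$ is real-analytic and $1\le p<\infty$, then, whether or not (i) holds, there is $\alpha\in(0,1]$ such that $\dist_p(u,\Z)\le C(\e_p(u)+\e_p(u)^\alpha)$ for all anchored $u$. The shell need not be analytic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:classes}
In each of the following cases, every element of $\Z$ is unobstructed, for every shell:
\begin{enumerate}[label=(\alph*)]
\item $k=1$ and $\h$ is Einstein.
\item $k$ is arbitrary and $\h$ has constant sectional curvature.
\item $k=0$, and either $\h$ is real-analytic or $\partial\M=\emptyset$.
\item $k$ is arbitrary, $d\ge2$, $\N$ is closed, and $\h$ belongs to a certain $C^\infty$-open and dense set of metrics that depends only on $\N$. In this case $\kk(u_0)=0$ for all $u_0\in\Z$.
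\end{enumerate}
\end{theorem}

Parts (a) and (b) of Theorem~\ref{thm:hyp} are special cases of these two theorems. Part (c) is made precise and proved in Section~\ref{sec:examples}, where we also show that the Einstein condition does not suffice in arbitrary codimension.

\paragraph{Sketch of proofs}
After a Lipschitz truncation, a configuration of small energy is uniformly close to some $u_0\in\Z$, and is described by a displacement $w$. The linearized strain at $u_0$ has a left inverse modulo $\kk(u_0)$, and a Lyapunov--Schmidt reduction produces a family $w_a$, $a\in\kk(u_0)$. The difficulty in comparing $w$ with $w_a$ is that $\nabla w$ is bounded but not uniformly small, so the quadratic remainder cannot be absorbed directly. We bound it by using the Euclidean rigidity estimate \cite{FJM02} with exponent $2p$; this costs nothing, because the square of the $L^{2p}$ norm of a bounded strain is controlled by its $L^p$ norm.

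The linear estimate then holds exactly when the family $w_a$ is stress-free. For a hypersurface in an Einstein manifold, the Bianchi identities force an infinitesimal isometry to preserve the curvature tensor and all its derivatives. It therefore extends to local Killing fields, whose flows give the required stress-free family.

\paragraph{Related work}
The closest results are the following.
\begin{enumerate}
\item \textbf{Asymptotic rigidity.} For closed $\N$, Theorem~\ref{thm:reduction}(a) is due to \cite{KMS19} when $k=0$, and to \cite{AKM22,AKM24} when $k=1$. Treating $\nu$ as an independent variable is an idea of \cite{AKM24}. For $k=1$ and $p>1$, Ba\c{s}tu\u{g} \cite{Bas26a,Bas26b} gave another proof of the convergence, covered complete targets, and remarked that his method extends to higher codimension. Like him, we apply the Euclidean estimate to the tangential part of the map. We include part (a) because the rest depends on it.

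\item \textbf{Estimates for hypersurfaces.} Estimate \eqref{eq:linear} was proved for $\R^{d+1}$ in \cite{AKM24}, following related estimates under a priori bounds \cite{CMM19}, and for the sphere by Li and Newell \cite{LN26}. The local estimates of \cite{Bas26a,Bas26b} allow general targets, but their right-hand sides contain terms other than the energy.

\item \textbf{Estimates in codimension zero.} Here \eqref{eq:linear} is known for Euclidean space \cite{FJM02}, for spheres \cite{KM24,LN26}, and for maps of a closed manifold to itself \cite{CDM24}. Conti, Dolzmann and M\"uller \cite{CDM26} show that it can fail for a domain with boundary and a smooth target, and prove instead that every map is linearly close to a bounded subset of $W^{2,m}$. They leave open under which assumptions \eqref{eq:linear} holds. For $k=0$, Theorem~\ref{thm:reduction}(b) replaces their bounded set by a finite-dimensional one, and Theorems~\ref{thm:criterion} and \ref{thm:classes} answer that question.

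\item \textbf{Methods.} The roles of integrability and of the \L ojasiewicz inequality go back to \cite{AA81,Sim83}; see \cite{CES23} for their use in a stability problem. Theorem~\ref{thm:classes} uses Killing transport \cite{Kos55} and Nomizu's extension theorem \cite{Nom60}. Its part (a) is akin to the extension of Killing initial data in relativity \cite{Mon75} and to unique continuation for Einstein metrics \cite{AH08}. The jet count behind part (d) is in the spirit of \cite{BCS05}.
\end{enumerate}

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and collects tools. Theorems~\ref{thm:reduction}, \ref{thm:criterion} and \ref{thm:classes} are proved in Sections~\ref{sec:reduction}, \ref{sec:criterion} and \ref{sec:classes}. Section~\ref{sec:examples} contains the counterexamples, and Section~\ref{sec:discussion} some remaining questions. Two linear lemmas and the genericity argument are deferred to the appendices.

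%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}

We regard $\M$ as the closure of a bounded Lipschitz domain in a complete manifold $\M'$, on which $\g$, $V$ and $\b$ are smooth. The norms of $L^q$ and $W^{1,q}$ are denoted by $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$. The curvature of $\N$ is $R(v,v')=\nabla^2_{v,v'}-\nabla^2_{v',v}$. The letters $C,c$ stand for positive constants that do not depend on the configuration being estimated.

\subsection{Sobolev configurations}\label{sec:sobolev}

Let $\Y$ be the total space of the bundle $\Hom(V,T\N)\to\M'\times\N$, with the Sasaki metric induced by the given metrics and connections. For $k=1$ this is $\M'\times T\N$. Since $\Y$ is complete, it has a proper isometric embedding $\iota$ into a Euclidean space \cite{Mul09}, which we fix. A configuration is a section $u$ of $\Y\to\M'$ over $\M$ with $\iota\circ u\in W^{1,p}$, and
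\[
\dist_p(u,u')=\|\iota\circ u-\iota\circ u'\|_{1,p}.
\]
The derivatives $df$ and $\nabla\nu$ are defined a.e.\ as components of $du$, and $|du|^2=d+|df|^2+|\nabla\nu|^2$. We use the pointwise strain
\[
e(u)=\dist(Q_u,\SO)+|\beta_u|.
\]
Then $\|e(u)\|_p$ is comparable to $\e_p(u)$, and
\begin{equation}\label{eq:growth}
|\nu|+|du|\le C_0(1+e(u)).
\end{equation}
In particular, the elements of $\Z$ are uniformly Lipschitz. Hence $\Z$ does not depend on $p$, and convergence in $\dist_p$ within $\Z$ implies uniform convergence.

If $u$ is anchored, then $|\iota\circ u|\le C+|\nu|$ on half of $\M$. By \eqref{eq:growth} and the Poincar\'e inequality, for any fixed $u_*\in\Z$,
\begin{equation}\label{eq:large}
\dist_p(u,u_*)\le C(1+\e_p(u)).
\end{equation}

\subsection{The Gauss--Weingarten equations}

On $T\M\oplus V$ consider the metric connection
\[
D_v(v',\eta)=\big(\nabla_vv'-S_\eta v,\ \b(v,v')+\nabla_v\eta\big),
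\]
and let $\nabla Q_u$ be the derivative of $Q_u$ with respect to $D$ and the connection of $\N$.

\begin{lemma}\label{lem:GW}
If $u$ is of class $C^2$ and $Q=Q_u$ is invertible, then $|\nabla Q|\le C(|D(Q^TQ)|+|\beta_u|)$, where $C$ depends only on $n$ and on bounds for $|Q|$ and $|Q^{-1}|$.
\end{lemma}

\begin{proof}
Let $\tau(v,s,s')=((\nabla_vQ)s,Qs')$. Then $\tau(v,s,s')+\tau(v,s',s)=(D_v(Q^TQ)s,s')$, and $(\nabla_vQ)\eta=\beta_u(v)\eta$ for $\eta\in V$. This bounds the components of $\tau$ with $s$ or $s'$ in $V$. The restriction of $\tau$ to $T\M$ is symmetric in its first two arguments, since $\nabla df$ and $\b$ are symmetric. By the Koszul formula, such a tensor is a linear function of its symmetrization in the last two arguments.
\end{proof}

\subsection{Killing transport}

Let $\mathfrak{so}(T\N)$ be the bundle of skew endomorphisms. On $T\N\oplus\mathfrak{so}(T\N)$ define the connection
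\[
\D_v(X,A)=\big(\nabla_vX-Av,\ \nabla_vA-R(v,X)\big).
\]
Its parallel sections over an open set are the pairs $(X,\nabla X)$ with $X$ a Killing field \cite{Kos55}. For a pair $(X,A)$ at a point and a tensor field $\tau$ on $\N$, put
\[
\Lie\tau=\nabla_X\tau-A\cdot\tau,
\]
where $A$ acts as a derivation. The operation $\Lie$ obeys the Leibniz rule, commutes with contractions and with permutations of arguments, and annihilates $\h$.

By the two Bianchi identities, the curvature of $\D$ in the directions $v,v'$ maps $(X,A)$ to
\begin{equation}\label{eq:curvD}
\big(0,\ (\nabla_XR)(v,v')+R(Av,v')+R(v,Av')+[R(v,v'),A]\big)=\big(0,(\Lie R)(v,v')\big).
\end{equation}
If $(X,A)$ is parallel along a curve with velocity $v$, then the Ricci identity gives
\begin{equation}\label{eq:commute}
\begin{split}
\nabla_v(\Lie\tau)&=\nabla^2_{v,X}\tau+\nabla_{Av}\tau-R(v,X)\cdot\tau-A\cdot\nabla_v\tau\\
&=\nabla^2_{X,v}\tau+\nabla_{Av}\tau-A\cdot\nabla_v\tau=(\Lie\nabla\tau)(v,\dots).
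\end{split}
\end{equation}

\subsection{The Euclidean rigidity estimate}

Let $1<q<\infty$ and let $U\subset\R^d$ be a bounded Lipschitz domain. For every $\psi\in W^{1,q}(U;\R^d)$ there is $O\in\SO(d)$ such that
\begin{equation}\label{eq:FJM}
\|\partial\psi-O\|_{L^q(U)}\le C\|\dist(\partial\psi,\SO(d))\|_{L^q(U)}.
\end{equation}
The constant is invariant under dilations, and is uniform over uniformly bi-Lipschitz images of a cube. See \cite{FJM02}, \cite[Sec.~2.4]{CS06} for $q\ne2$, and \cite[Sec.~3.4]{NR24} for the uniformity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

The argument has six steps.
\begin{description}
\item{\emph{Step~I}:} We replace a configuration of small energy by a uniformly Lipschitz one.
\item{\emph{Step~II}:} We show that configurations of zero energy are smooth.
\item{\emph{Step~III}:} We prove compactness, which completes part (a).
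\item{\emph{Step~IV}:} Near a fixed $u_0\in\Z$, we prove a rigidity estimate with a lower-order term.
\item{\emph{Step~V}:} We linearize the strain and construct the family $w_a$.
\item{\emph{Step~VI}:} We estimate the distance to this family, and deduce part (b).
\end{description}

\step{Step~I: Lipschitz truncation.}

This step follows \cite{FJM02,KMS19}.

\begin{lemma}\label{lem:trunc}
Let $1\le p<\infty$. There are $\Lambda$, $C$ and a compact set $\Y_0\subset\Y$ with the following property. If $u$ is anchored and $\e=\e_p(u)$ is small enough, then there is a $\Lambda$-Lipschitz configuration $\tilde u$ with values in $\Y_0$ such that $\dist_p(u,\tilde u)+\e_p(\tilde u)\le C\e$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, wherever $|du|>2C_0$ we have $e(u)>1$, and hence $|du|\le2C_0e(u)^p$. Let $G\subset\M$ be the set where the maximal function of $|du|$ is at most $4C_0$. The weak $(1,1)$ inequality gives
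\[
\Vol(\M\setminus G)\le C\int_{\{|du|>2C_0\}}|du|\Volume\le C\e^p .
\]
After removing a null set, $\iota\circ u$ is Lipschitz on $G$ with a fixed constant. Extend it to a Euclidean-valued map $\psi$ on $\M$, again with a fixed Lipschitz constant.

For small $\e$, the set $G$ contains a point at which $f\in K$ and $e(u)\le1$. Thus $\psi$ takes values in a fixed ball. Moreover, every point of $\M$ is within $C\e^{p/d}$ of $G$. Since $\iota$ is proper, $(x,\psi(x))$ is within $C\e^{p/d}$ of a fixed compact subset of $\{(x',\iota(y)):y\in\Y_{x'}\}$. Near this compact set, the nearest-point projection onto $\iota(\Y_x)$ is smooth jointly in $x$ and in the projected point. Let $\iota(\tilde u(x))$ be the projection of $\psi(x)$.

Then $\tilde u$ is uniformly Lipschitz, takes values in a fixed compact set, and equals $u$ on $G$. Hence $d\tilde u=du$ a.e.\ on $G$, while off $G$ we have $e(\tilde u)\le C$ and $|du|+|d\tilde u|\le C(1+e(u))$. The volume bound and the Poincar\'e inequality complete the proof.
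\end{proof}

\step{Step~II: Every $u\in\Z$ is smooth, and $\nabla Q_u=0$.}

Since $u$ is Lipschitz, we may work in oriented coordinates on $\M$ and $\N$, with an oriented orthonormal frame of $V$. The matrix $Q=(\partial f,\nu)$ satisfies $Q^T\h Q=\g\oplus I_k$ and $\det Q>0$, where $\h$ is evaluated at $f$. Therefore, for $i\le d$,
\[
(\cof Q)_{ai}=\sqrt{\det\g/\det\h}\ \h_{ab}\,\g^{il}\partial_lf^b .
\]
By the Laplace expansion, $(\cof Q)_{ai}$ is a sum of terms, each the product of a $k\times k$ minor of $\nu$ and the $(a,i)$ cofactor of a $d\times d$ submatrix of $\partial f$. These cofactors are divergence-free in $i$, by the Piola identity. Hence the distribution $\sum_{i\le d}\partial_i(\cof Q)_{ai}$ is a polynomial in $(\partial f,\nu,\partial\nu)$. Together with $\beta_u=0$, this gives a system
\[
\Delta_\g f=F_1(x,f,\nu,\partial f),\qquad \partial\nu=F_2(x,f,\nu,\partial f)
\]
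with smooth $F_1,F_2$. The right-hand sides are bounded, so $f$, and then $\nu$, are locally $C^{1,1/2}$. By Schauder estimates and induction, $u$ is smooth in the interior.

Lemma~\ref{lem:GW} now gives $\nabla Q=0$. Thus the first derivatives of $(f,Q)$ are smooth functions of $(x,f,Q)$. By induction all derivatives are bounded up to the boundary, and since the boundary is Lipschitz, $u$ extends smoothly across it.

\step{Step~III: Compactness.}

\begin{proposition}\label{prop:compact}
Let $u_j$ be $\Lambda$-Lipschitz configurations with values in $\Y_0$, such that $\|e(u_j)\|_1\to0$. Then a subsequence converges to an element of $\Z$, uniformly and in $\dist_q$ for all $q<\infty$.
\end{proposition}

\begin{proof}
A subsequence converges uniformly to a Lipschitz configuration $u$. In coordinates as above, let
\[
\hat Q_j=\h(f_j)^{1/2}(\partial f_j,\nu_j)(\g\oplus I_k)^{-1/2},
\]
and define $\hat Q$ likewise from $u$. The minors of $\partial f_j$ converge weakly-$*$ to those of $\partial f$, and all other factors converge uniformly. So $\hat Q_j\rightharpoonup\hat Q$ and $\det\hat Q_j\rightharpoonup\det\hat Q$.

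By assumption, $\det\hat Q_j\to1$ and $|\hat Q_j|^2\to n$ in $L^1$. Therefore $\det\hat Q=1$ and $|\hat Q|^2\le n$ a.e., and the inequality of arithmetic and geometric means gives $\hat Q\in\SO(n)$. In particular the $L^2$ norms converge, so $\hat Q_j\to\hat Q$ in $L^2$, and by boundedness in every $L^q$. Finally, $\partial\nu_j-F_2(x,f_j,\nu_j,\partial f_j)\to0$ in $L^q$. Hence $\partial\nu_j$ converges in $L^q$ and $\beta_u=0$.
\end{proof}

Together with Steps~I and~II, this proves part (a).

\step{Step~IV: A rigidity estimate with a lower-order term.}

Fix $u_0=(f_0,\nu_0)\in\Z$. A \emph{displacement} is a section $w=(X,\mu)$ of $f_0^*T\N\oplus\Hom(V,f_0^*T\N)$. It defines the configuration
\[
u[w]=\big(\exp_{f_0}X,\ P_X(\nu_0+\mu)\big),
\]
where $P_X$ is parallel transport along $t\mapsto\exp_{f_0}(tX)$, $0\le t\le1$. This formula is a fiberwise diffeomorphism between neighborhoods of the zero section and of $u_0(\M)$. Hence there is $\Lambda_0\ge1$ such that, for each small $\delta>0$, all $\Lambda$-Lipschitz configurations and all elements of $\Z$ that are uniformly close enough to $u_0$ have the form $u[w]$ with
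\[
w\in\U_\delta=\{w:\ \|w\|_\infty\le\delta,\ \|\nabla w\|_\infty\le\Lambda_0\}.
\]
Write $\jet w=(w,\nabla w)$ and $e(w)=e(u[w])$, and define
\[
\Phi(w)=\big(Q_{u[w]}^TQ_{u[w]}-I,\ P_X^{-1}\beta_{u[w]}\big).
\]
This is a section of a fixed vector bundle over $\M$, and $\Phi(w)(x)=\phi(x,\jet w(x))$ with $\phi$ smooth and $\phi(x,0)=0$. On $\U_\delta$, the distance $\dist_q(u[w],u[w'])$ is comparable to $\|w-w'\|_{1,q}$, and pointwise
\begin{equation}\label{eq:pointwise}
|\Phi(w)|\le Ce(w),\qquad |e(w)-e(w')|\le C|\jet w-\jet w'|.
\end{equation}
If $\|\jet w\|_\infty$ is small, then $\det Q_{u[w]}>0$, and so also $e(w)\le C|\Phi(w)|$.

\begin{proposition}\label{prop:korn}
Let $1<q<\infty$. There are $\delta,C>0$ such that, if $w\in\U_\delta$ and $\|\jet w'\|_\infty\le\delta$, then
\[
\|w-w'\|_{1,q}\le C\big(\|e(w)\|_q+\|e(w')\|_q+\|w-w'\|_q\big).
\]
\end{proposition}

\begin{proof}
By compactness, it suffices to bound the left-hand side on a neighborhood of each $x_0\in\M$. Choose oriented coordinates that are orthonormal at $x_0$ and at $f_0(x_0)$, and an orthonormal frame of $V$, such that $Q_{u_0}(x_0)=I$. For small $\rho$, the point $x_0$ has a neighborhood $U_\rho$ in $\M$ such that the sets $\rho^{-1}U_\rho$ are uniformly bi-Lipschitz images of a cube. The constants below are independent of $\rho$ and $\delta$.

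In these coordinates write $u[w]=(f,\nu)$ and $u[w']=(f',\nu')$, and set
\[
z=(x,f,\nu),\quad z'=(x,f',\nu'),\quad z_0=(x_0,f_0(x_0),\nu_0(x_0)),\quad F_0=\partial f_0(x_0).
\]
On $U_\rho$, the quantities $|z-z_0|$, $|z'-z_0|$ and $|\partial f'-F_0|$ are at most $C(\rho+\delta)$. The matrix $B=\partial f-\partial f'$ is bounded. Let
\[
s=e(w)+e(w')+|w-w'|+(\rho+\delta)|B|.
\]

Consider the smooth function $H(z,F)=(F,\nu)^T\h(f)(F,\nu)-\g(x)\oplus I_k$. We have $|H(z,\partial f)|\le Ce(w)$, $|H(z',\partial f')|\le Ce(w')$ and $|z-z'|\le C|w-w'|$. Thus
\[
|H(z',\partial f'+B)-H(z',\partial f')|\le Cs.
\]
This difference equals $\int_0^1\partial_FH(z',\partial f'+tB)B\,dt$, so replacing $(z',\partial f')$ by $(z_0,F_0)$ changes it by at most $C(\rho+\delta)|B|$. As $H(z_0,F_0)=0$, we obtain $|H(z_0,F_0+B)|\le Cs$.

Split $B$ into its first $d$ rows $B_\parallel$ and its last $k$ rows $B_\perp$. Then
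\[
H(z_0,F_0+B)=\begin{pmatrix}(I+B_\parallel)^T(I+B_\parallel)-I+B_\perp^TB_\perp&B_\perp^T\\ B_\perp&0\end{pmatrix}.
\]
It follows that $|B_\perp|\le Cs$, and then that $|(I+B_\parallel)^T(I+B_\parallel)-I|\le Cs$. In orthonormal frames, $Q_{u[w]}$ differs from $I+(B,0)$ by $O(\rho+\delta)$. So if $\rho+\delta$ is small, then $\det(I+B_\parallel)>0$ wherever $e(w)\le\frac14$. At such points,
\begin{equation}\label{eq:B}
|B_\perp|+\dist(I+B_\parallel,\SO(d))\le Cs.
\end{equation}
Where $e(w)>\frac14$, the same inequality holds because $B$ is bounded.

Apply \eqref{eq:FJM} on $U_\rho$ to the map $x+(f-f')_\parallel$. With norms taken on $U_\rho$, it gives $O\in\SO(d)$ with $\|B_\parallel-(O-I)\|_q\le C\|s\|_q$. Integrating $B_\parallel=\partial(f-f')_\parallel$ by parts against a bump function, supported in a ball of radius $c\rho$ inside $U_\rho$, we find
\[
\rho^{d/q}|O-I|\le C\|s\|_q+C\rho^{-1}\|f-f'\|_q.
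\]
Consequently $\|B\|_q\le C\|s\|_q+C\rho^{-1}\|w-w'\|_q$. We fix $\rho$ and $\delta$ so small that the term $(\rho+\delta)|B|$ in $s$ can be absorbed. This bounds $\partial f-\partial f'$. Finally, the definition of $\beta_u$ gives
\[
|\partial\nu-\partial\nu'|\le C\big(e(w)+e(w')+|w-w'|+|B|\big).\qedhere
\]
\end{proof}

\step{Step~V: The linearized strain and the family $w_a$.}

Let $L=D\Phi(0)$ and $Q_0=Q_{u_0}$. The covariant $t$-derivative of $Q_{u[tw]}$ at $t=0$ is $\dot Q=\nabla X\oplus\mu$. Hence $L=(L_1,L_2)$, where
\begin{equation}\label{eq:L}
L_1w=\dot Q^TQ_0+Q_0^T\dot Q,\qquad
(L_2w)(v)\eta=(\nabla_v\mu)\eta+R(X,df_0(v))\nu_0\eta+\nabla_{S_\eta v}X.
\end{equation}
By Definition~\ref{def:unobstructed}, $\kk=\kk(u_0)$ is the space of smooth solutions of $Lw=0$.

\begin{lemma}\label{lem:kernel}
The map $(X,A)\mapsto(X,A\nu_0)$ identifies the $\D$-parallel sections along $f_0$ with $\kk$. In particular, $\dim\kk\le n(n+1)/2$.
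\end{lemma}

\begin{proof}
Let $w\in\kk$ and $A=\dot QQ_0^{-1}$. Then $A$ is skew, $\nabla_vX=A\,df_0(v)$ and $\mu=A\nu_0$. Since $\Phi(tw)=O(t^2)$ in $C^1$, Lemma~\ref{lem:GW} gives $\nabla Q_{u[tw]}=O(t^2)$. Differentiating at $t=0$ yields $\nabla_v\dot Q+R(X,df_0(v))Q_0=0$. As $\nabla Q_0=0$, this says that $\nabla_vA=R(df_0(v),X)$. Conversely, if $(X,A)$ is parallel and $w=(X,A\nu_0)$, then $\dot Q=AQ_0$, and \eqref{eq:L} gives $L_1w=0$ and $L_2w=A\beta_{u_0}=0$.
\end{proof}

Let $\Pi$ be the $L^2$-orthogonal projection onto $\kk$; it extends continuously to $L^1$. The next lemma is proved in Appendix~\ref{app:linear}.

\begin{lemma}\label{lem:inverse}
Let $1<q<\infty$. There is a linear operator $T$, bounded from $W^{m,q}$ to $W^{m+1,q}$ for every integer $m\ge0$, such that $\Pi T=0$, and $TL=I-\Pi$ on $W^{1,q}$.
\end{lemma}

Let $1<p<\infty$, and take $T$ for $q=p$. Fix $m$ so large that $W^{m,p}\subset C^r$. Then $W^{m,p}$ is a Banach algebra, and $\Phi$ is a smooth map from a neighborhood of $0$ in $W^{m+1,p}$ to $W^{m,p}$. The map
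\[
\Xi(w)=\Pi w+T\Phi(w)
\]
satisfies $D\Xi(0)=I$, so it is a local diffeomorphism of $W^{m+1,p}$. For small $a\in\kk$, define
\[
w_a=\Xi^{-1}(a),\qquad \Psi(a)=\Phi(w_a).
\]
Applying $\Pi$ and $I-\Pi$ to the equation $\Xi(w_a)=a$, and differentiating it at $0$, we obtain
\begin{equation}\label{eq:family}
\Pi w_a=a,\qquad T\Phi(w_a)=0,\qquad w_a=a+O(|a|^2),\qquad D\Psi(0)=0.
\end{equation}

\step{Step~VI: The distance to the family.}

\begin{proposition}\label{prop:local}
There are $\delta,C>0$ such that for every $w\in\U_\delta$, with $a=\Pi w$,
\[
\|w-w_a\|_{1,p}+\|e(w_a)\|_p\le C\|e(w)\|_p .
\]
\end{proposition}

\begin{proof}
Let $v=w-w_a$. Since $|a|\le C\delta$, we have
\[
\|\jet w_a\|_\infty+\|e(w_a)\|_\infty+\|v\|_\infty\le C\delta,\qquad \|e(w)\|_\infty\le C.
\]
By \eqref{eq:pointwise},
\begin{equation}\label{eq:ewa}
\|e(w_a)\|_p\le\|e(w)\|_p+C\|v\|_{1,p},
\end{equation}
so it suffices to estimate $v$. Taylor's formula gives
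\[
\Phi(w)-\Phi(w_a)=Lv+\mathcal R,\qquad |\mathcal R|\le C\big(\delta|\jet v|+|\jet v|^2\big).
\]
By \eqref{eq:family}, $\Pi v=0$ and $v=TLv=T\Phi(w)-T\mathcal R$. Hence
\begin{equation}\label{eq:v}
\|v\|_{1,p}\le C\big(\|e(w)\|_p+\delta\|v\|_{1,p}+\|v\|_{1,2p}^2\big).
\end{equation}
To bound the last term, we use Proposition~\ref{prop:korn} with $q=2p$, the inequality $\|\psi\|_{2p}^2\le\|\psi\|_\infty\|\psi\|_p$, and \eqref{eq:ewa}:
\[
\begin{split}
\|v\|_{1,2p}^2&\le C\big(\|e(w)\|_{2p}^2+\|e(w_a)\|_{2p}^2+\|v\|_{2p}^2\big)\\
&\le C\big(\|e(w)\|_p+\delta\|e(w_a)\|_p+\delta\|v\|_p\big)\\
&\le C\big(\|e(w)\|_p+\delta\|v\|_{1,p}\big).
\end{split}
\]
The constants do not grow when $\delta$ is decreased. For small $\delta$ we can therefore substitute this in \eqref{eq:v} and absorb $\delta\|v\|_{1,p}$.
\end{proof}

It remains to pass from local to global. For each $u_0\in\Z$ choose $\delta(u_0)>0$ as in Proposition~\ref{prop:local}; any smaller choice will do as well. By Proposition~\ref{prop:compact}, the $\Lambda$-Lipschitz elements of $\Z$ with values in $\Y_0$ form a compact set, and the truncation $\tilde u$ approaches this set uniformly as $\e_p(u)\to0$. Thus there are $u_1,\dots,u_\ell\in\Z$ and $\e_*>0$ such that
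\begin{equation}\label{eq:global}
\parbox{0.82\textwidth}{if $u$ is anchored and $\e_p(u)\le\e_*$, then $\tilde u=u[w]$ for a displacement $w\in\U_{\delta(u_i)}$ from one of the $u_i$.}
\end{equation}
This conclusion holds for $p=1$ too, for any choice of positive numbers $\delta(u_0)$.

Let $\mathcal F$ consist of one fixed $u_*\in\Z$ and of the families $\{u[w_a]:|a|\le C\delta(u_i)\}$ attached to $u_1,\dots,u_\ell$. If $\e_p(u)\le\e_*$, part (b) follows from Lemma~\ref{lem:trunc} and Proposition~\ref{prop:local}. Otherwise it follows from \eqref{eq:large}, with $u'=u_*$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

By Lemma~\ref{lem:trunc}, \eqref{eq:global} and \eqref{eq:large}, it is enough to prove each upper bound for $u=u[w]$ with $w\in\U_\delta$, where $u_0\in\Z$ is fixed and $\delta$ is as small as we wish. We keep the notation of Section~\ref{sec:reduction}. When $p=1$, we use the family $w_a$ constructed for the exponent $2$.

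\step{Step~I: $u_0$ is unobstructed if and only if $\Psi$ vanishes near $0$.}

Let $Z=\Psi^{-1}(0)\subset\kk$. If $a\in Z$ is small, then $u[w_a]\in\Z$. Conversely, by Proposition~\ref{prop:local}, an element $u[w]$ of $\Z$ close to $u_0$ satisfies $w=w_a$ with $a=\Pi w\in Z$. Thus $a\mapsto u[w_a]$ is a homeomorphism between neighborhoods of $0$ in $Z$ and of $u_0$ in $\Z$. By invariance of domain, $u_0$ is unobstructed exactly when $Z$ is a neighborhood of $0$ in $\kk$.

In that case $u[w_a]\in\Z$ for all small $a$, and Proposition~\ref{prop:local} gives \eqref{eq:linear}. This proves (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial.

\step{Step~II: (iii) implies (i).}

Let $K$ be a compact neighborhood of $f_0(\M)$. For small $a$, the configuration $u[w_a]=(f_a,\nu_a)$ is of class $C^3$. Project $\nu_a$ onto the normal space of $f_a$, and take the isometric factor in the polar decomposition. This produces an adapted $C^2$ configuration $u[\hat w_a]$, anchored in $K$.

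The difference $\hat w_a-w_a$ is a smooth function of $(x,\jet w_a)$, and is bounded pointwise by $C|\Psi(a)|$. Hence
\[
a\mapsto\big(\Psi(a),\ \hat w_a-w_a\big)\in C^0\times C^1
\]
is a $C^1$ map that vanishes on $Z$, and by \eqref{eq:family} its derivative at $0$ is zero. Let $\sigma(a)=\dist(a,Z)$, so that $\sigma(a)\le|a|$. The mean value inequality, on the segment from $a$ to a nearest point of $Z$, gives
\[
\|\Psi(a)\|_{C^0}+\|\hat w_a-w_a\|_{C^1}\le o(1)\,\sigma(a)\qquad\text{as }a\to0.
\]
In particular $\e_p(u[\hat w_a])\le o(1)\sigma(a)$. By (iii) and the triangle inequality, there is $u'\in\Z$ with $\dist_p(u[w_a],u')\le o(1)\sigma(a)$.

As $a\to0$, $u'$ tends to $u_0$ in $\dist_p$, and therefore uniformly. By Step~I, $u'=u[w_{a'}]$ for some $a'\in Z$. Then
\[
\sigma(a)\le|a-a'|=|\Pi(w_a-w_{a'})|\le C\|w_a-w_{a'}\|_p\le o(1)\,\sigma(a).
\]
So $\sigma$ vanishes near $0$, and $u_0$ is unobstructed.

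\step{Step~III: The endpoint $p=1$.}

Let $L_a=D\Phi(w_a)$. The following Korn inequality is proved in Appendix~\ref{app:linear}.

\begin{lemma}\label{lem:endpoint}
There is $C$ such that for all small $a$, all $q\in(1,2]$, and all Lipschitz $v$ with $\Pi v=0$,
\[
\|v\|_{1,1}\le\frac{C}{q-1}\|L_av\|_q.
\]
\end{lemma}

Let $u_0$ be unobstructed and $w\in\U_\delta$. Put $a=\Pi w$, $v=w-w_a$ and $\e=\|e(w)\|_1$; we may assume that $\e$ is positive and small. Since $e(w)$ is bounded, Proposition~\ref{prop:local} with exponent $2$ gives $\|v\|_{1,2}^2\le C\e$. As $\Phi(w_a)=0$, we have $|L_av|\le|\Phi(w)|+C|\jet v|^2$. Therefore $\|L_av\|_1\le C\e$ and $\|L_av\|_\infty\le C$, and so $\|L_av\|_q\le C\e^{1/q}$.

Choose $q=1+1/\log(1/\e)$. Then $\e^{1/q}\le3\e$, and Lemma~\ref{lem:endpoint} gives $\|v\|_{1,1}\le C\e\log(1/\e)$. This proves (b).

\step{Step~IV: Analytic ambient metrics.}

If $\h$ is analytic, then so are the exponential map and parallel transport along geodesics. In local coordinates, $\phi(x,\zeta)$ is then an analytic function of $\zeta$ and of finitely many smooth functions of $x$, namely the components of $u_0$ and of the data of the shell, and their first derivatives. By Cauchy's estimates, the Taylor coefficients of $\phi$ in $\zeta$ satisfy $\|\phi_\gamma\|_{C^m}\le C^{|\gamma|+1}$. Since $W^{m,p}$ is a Banach algebra, $\Phi$ is analytic near $0$. By the analytic inverse function theorem, $a\mapsto\|\Psi(a)\|_2^2$ is a real-analytic function, and its zero set is $Z$.

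The \L ojasiewicz inequality \cite{Loj59} states that, locally, the modulus of a real-analytic function is bounded below by a multiple of a power of the distance to its zero set. Thus, for some $\alpha\in(0,1]$ and all small $a$,
\[
\dist(a,Z)^{1/\alpha}\le C\|\Psi(a)\|_2^2\le C\|\Psi(a)\|_1\le C\|e(w_a)\|_p.
\]
For $p>1$, Proposition~\ref{prop:local} and the Lipschitz continuity of $a\mapsto w_a$ now give
\[
\dist_p(u[w],\Z)\le C\big(\|e(w)\|_p+\|e(w)\|_p^\alpha\big).
\]
The case $p=1$ follows from the case $p=2$, because $\|e(w)\|_2^2\le C\|e(w)\|_1$. This proves (c). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:classes}}\label{sec:classes}

Fix $u_0\in\Z$. By Lemma~\ref{lem:kernel}, we may view an element of $\kk$ as a parallel pair $(X,A)$ along $f_0$. It defines tensors
\[
\Theta_j=\Lie\nabla^jR,\qquad j\ge0,
\]
along $f_0$. Call a vector \emph{tangent} if it lies in the image of $df_0$. A parallel section is annihilated by the curvature, so \eqref{eq:curvD} and \eqref{eq:commute} give
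\begin{equation}\label{eq:tangential}
\Theta_0(v,v')=0,\qquad \Theta_{j+1}(v,\dots)=\nabla_v\Theta_j\qquad\text{for tangent }v,v'.
\end{equation}

\step{Step~I: If $\h$ is analytic and all $\Theta_j$ vanish for every element of $\kk$, then $u_0$ is unobstructed.}

Choose $\rho>0$ such that the balls $B_x=B(f_0(x),\rho)$, $x\in\M$, are convex normal balls. We first show that $(X,A)(x)$ extends to a parallel section on $B_x$. This is Nomizu's theorem \cite{Nom60}, and we recall the proof.

Extend the pair by $\D$-parallel transport along radial geodesics $\gamma$, and call the extension $\xi$. Along each $\gamma$ the tensor $\Lie R$ is analytic. By \eqref{eq:commute}, its $j$-th derivative at the center is $\Theta_j(\dot\gamma,\dots,\dot\gamma)=0$. So $\Lie R=0$ on $B_x$. For a family $\gamma_s(t)$ of radial geodesics, \eqref{eq:curvD} then gives $\D_t\D_s\xi=\D_s\D_t\xi=0$. Since $\D_s\xi=0$ at $t=0$, the section $\xi$ is parallel.

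Thus each $a=(X,A)\in\kk$ determines Killing fields $X^x$ on $B_x$, which are linear in $a$ and bounded by $C|a|$. By uniqueness of parallel transport along $f_0$, the pair $(X^x,\nabla X^x)$ equals $(X,A)(x')$ at $f_0(x')$ for all $x'$ near $x$. Hence $X^x=X^{x'}$ on the connected set $B_x\cap B_{x'}$.

For small $a$, let $\chi^x$ be the time-one flow of $X^x$, and put
\[
u^a(x)=\big(\chi^x(f_0(x)),\ d\chi^x\circ\nu_0(x)\big).
\]
Near each point of $\M$, this is the composition of $u_0$ with a single orientation-preserving local isometry. So $u^a\in\Z$. The map $a\mapsto u^a$ is smooth, and its derivative at $0$ is the injection $(X,A)\mapsto(X,A\nu_0)$. It is therefore injective near $0$.

\step{Step~II: Hypersurfaces in Einstein manifolds.}

Einstein metrics are analytic \cite{DK81}; in dimension two they have constant curvature. By Step~I, we need to show that $\Theta_j=0$ for all $j$. Let $\hn$ be the unit normal and $e_1,\dots,e_d$ an orthonormal tangent basis. We use the following observation, which is where $k=1$ enters.

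\begin{quote}
\emph{Let $W$ be a $4$-tensor with the symmetries of a curvature tensor. If its Ricci contraction vanishes, and $W(v,v',\cdot,\cdot)=0$ for all tangent $v,v'$, then $W=0$.}
\end{quote}

Indeed, up to symmetries, the only components that may be non-zero are $W(\hn,v,\hn,v')$ with $v,v'$ tangent. The Ricci condition gives $W(\hn,v,\hn,v')=-\sum_iW(e_i,v,e_i,v')=0$.

Since $\Ric=\lambda\h$, we have $\Lie\nabla^j\Ric=0$ for all $j\ge0$. So each $\Theta_j$ has the curvature symmetries and zero Ricci contraction in its last four arguments. By \eqref{eq:tangential} and the observation, $\Theta_0=0$.

Let $j\ge1$, and assume that $\Theta_0,\dots,\Theta_{j-1}$ vanish on $\M$. By \eqref{eq:tangential}, $\Theta_j$ vanishes when its first argument is tangent. By the Ricci identity, exchanging two adjacent derivatives in $\nabla^jR$ changes it by contractions of tensors $\nabla^iR\otimes\nabla^{j-2-i}R$. These are annihilated by $\Lie$, by the induction hypothesis. Hence $\Theta_j$ is symmetric in its first $j$ arguments, and so
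\[
\Theta_j=(\hn^\flat)^{\otimes j}\otimes W
\]
for some $W$ with the curvature symmetries and zero Ricci contraction. Differentiate the second Bianchi identity $j-1$ times and apply $\Lie$. This gives, for all vectors $v_1,v_2,v_3$,
\[
(\hn,v_1)W(v_2,v_3,\cdot,\cdot)+(\hn,v_2)W(v_3,v_1,\cdot,\cdot)+(\hn,v_3)W(v_1,v_2,\cdot,\cdot)=0.
\]
Taking $v_1=\hn$ and $v_2,v_3$ tangent, we get $W(v_2,v_3,\cdot,\cdot)=0$. The observation gives $W=0$, which completes the induction and proves (a).

\step{Step~III: The remaining cases.}

A metric of constant curvature is analytic, and satisfies $\nabla R=0$ and $A\cdot R=0$ for every skew $A$. So all $\Theta_j$ vanish, and (b) follows from Step~I.

If $k=0$, then every vector is tangent, and \eqref{eq:tangential} gives $\Theta_j=0$ for all $j$. This settles (c) for analytic $\h$. If instead $\M$ is closed, write $X=df_0(Y)$. Then $\nabla Y$ is skew, so $Y$ is a Killing field on $\M$. Composing $f_0$ with the time-one flow of $Y$ defines a smooth map $\kk\to\Z$ whose derivative at $0$ is injective.

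Finally, (d) follows from Lemma~\ref{lem:kernel} and the next proposition, which is proved in Appendix~\ref{app:generic}. \qed

\begin{proposition}\label{prop:generic}
Let $\N$ be closed. For an open dense set of smooth metrics on $\N$, no connected immersed submanifold of dimension at least two carries a non-zero $\D$-parallel section.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:hyp}(c)}\label{sec:examples}

\begin{proposition}
Let $\M$ be closed, $k=1$, $\b=0$ and $1\le p<\infty$. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and increasing, with $\omega(0)=0$. There are a smooth metric on $\N=\M\times S^1$ for which $\Z\ne\emptyset$, and smooth embeddings $f_j$, such that
\[
\e_p(f_j)\to0,\qquad \frac{\omega(\e_p(f_j))}{\dist_p(f_j,\Z)}\to0.
\]
If $\g$ is analytic and $\omega(s)=s^\alpha$ with $\alpha>0$, the metric can be chosen analytic.
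\end{proposition}

\begin{proof}
Let $\h=\varphi(z)^2\g+dz^2$, where $z\in\R/2\pi\mathbb Z$, $\varphi(0)=1$, and $\varphi>1$ elsewhere. The slices $f^t(x)=(x,t)$ satisfy $f^0\in\Z$ and
\[
\e_p(f^t)\le C\big(\varphi(t)-1+|\varphi'(t)|\big),
\]
with $C$ independent of $\varphi$.

We claim that $\dist_p(f^t,\Z)\ge ct$ for small $t>0$. Let $f=(\psi,\zeta)\in\Z$ satisfy $\dist_p(f^t,f)\le t$. Then $f$ is uniformly close to $f^0$, so $\psi:\M\to\M$ has degree one. Since $f$ is isometric, $|\det d\psi|\le\varphi(\zeta)^{-d}\le1$. As $\int_\M\det d\psi\Volume=\Vol\M$, we conclude that $\varphi(\zeta)=1$ everywhere. So $\zeta=0$, and the claim follows.

For $\varphi=1+(1-\cos z)^m$ we have $\e_p(f^t)\le Ct^{2m-1}$. This gives the analytic example once $(2m-1)\alpha>1$.

For a general $\omega$, let $t_j=2^{-j}$ and $\varphi=1+\sum_ic_i\chi_i$. Here $\chi_i$ is a locally finite partition of unity on $S^1\setminus\{0\}$ with compact supports. Each support contains finitely many $t_j$, and each $t_j$ lies in finitely many supports. So we can choose $c_i>0$ small enough that $\varphi$ is smooth and $\omega(\e_p(f^{t_j}))\le t_j/j$ for all $j$.
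\end{proof}

The next example uses a staircase laminate, as in \cite{CFM05}.

\begin{proposition}
Let $\M=[0,1]^2$ be flat, $\b=0$, and let $\N$ be a flat $3$-torus. There are $f_m\in\Imm_1(\M;\N)$ with $\e_1(f_m)\le C4^{-m}$ and $\dist_1(f_m,\Z)\ge cm4^{-m}$ for all large $m$.
\end{proposition}

\begin{proof}
Write $[s,t]$ for the matrix $\left(\begin{smallmatrix}0&s\\t&0\end{smallmatrix}\right)$. Changing one of $s,t$ is a rank-one change. The splittings
\[
[1,1]=\tfrac13[-1,1]+\tfrac23[2,1],\qquad [2,1]=\tfrac14[2,-2]+\tfrac34[2,2]
\]
move half of the mass at $[1,1]$ to $2[1,1]$, and the rest to skew matrices. Iterating $m$ times gives a laminate of finite order with barycenter $[1,1]$, supported in a ball of radius $C2^m$. Under it, the mean of $|\operatorname{sym}F|$ is $\sqrt2$, and the mean of $|F|$ is at least $cm$.

Laminates of finite order are approximated by gradient distributions of Lipschitz maps with affine boundary values \cite[Sec.~3]{MS03}. So there is $\psi:[0,1]^2\to\R^2$ with
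\[
\int\partial\psi=[1,1],\qquad\|\partial\psi\|_\infty\le C2^m,\qquad\|\operatorname{sym}\partial\psi\|_1\le C,\qquad\|\partial\psi\|_1\ge cm.
\]
Let $t=4^{-m}$ and $f_m(x)=(x+t\psi(x),0)$. For large $m$, this map has rank two and a constant normal, and
\[
\e_1(f_m)\le C\big(t\|\operatorname{sym}\partial\psi\|_1+t^2\|\partial\psi\|_\infty^2\big)\le Ct.
\]
Elements of $\Z$ have constant differential. The $L^1$ distance from $df_m$ to any constant is at least half its distance to its own mean, and hence at least $t(cm-C)/2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:hyp}.

\paragraph{Einstein targets in higher codimension}
Theorem~\ref{thm:classes}(a) does not extend to all $k$. Let $\N=S^2\times S^2\times S^2$, let $\M=[0,1]^2$ be flat, let $V$ be trivial of rank four with the trivial connection, and let $\b=0$. Take $f_0(x)=(\gamma(x_1),\gamma(x_2),y)$, where $\gamma$ is a unit-speed geodesic, and let $\nu_0$ be a parallel normal frame.

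Let $e_1,e_2$ be an orthonormal basis of the tangent plane of the third factor at $y$. Put $X=x_1e_1+x_2e_2$. Define $A$ by $A\partial_if_0=e_i$ and $Ae_i=-\partial_if_0$, with $A=0$ on the orthogonal complement of these four vectors. The pair $(X,A)$ is parallel.

If $u_0$ were unobstructed, then by \eqref{eq:family} this pair would be the velocity of a smooth curve in $\Z$. The third component of the immersions on this curve would have rank two for small non-zero times. But for a flat totally geodesic surface in $\N$, the Gauss equation says that the squared Jacobians of the three components sum to zero. So $u_0$ is obstructed, and \eqref{eq:linear} fails.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{sec:discussion}

\paragraph{The role of curvature}
In \cite{AKM22}, constant curvature ensures that $\g$ and $\b$ determine the ambient metric near the shell. Asymptotic rigidity does not need this property, but the rate is sensitive to it. The Einstein equation supplies a linearized form of it, and for generic metrics there are no infinitesimal isometries to obstruct. We do not know whether hypersurfaces in every locally homogeneous space are unobstructed. Such spaces are analytic, so a H\"older estimate holds in any case.

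\paragraph{Constants and exponents}
Our constants come from compactness arguments and are not explicit. Their behavior for shrinking domains, which matters in dimension reduction, is not addressed here. In the analytic case, Proposition~\ref{prop:local} shows that for $p>1$ the best exponent near $u_0$ is that of the finite-dimensional inequality $\dist(a,Z)\le C\|\Psi(a)\|_p^\alpha$. It would be interesting to compute it for symmetric spaces of higher rank.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Proof of Lemmas~\ref{lem:inverse} and \ref{lem:endpoint}}\label{app:linear}

We represent $w$ by integrals of $Lw$, in the manner of Smith \cite{Smi70}.

\paragraph{Second derivatives}
In local coordinates, and with an orthonormal frame $\eta_\alpha$ of $V$, put $X_i=(X,\partial_if_0)$ and $X_\alpha=(X,\nu_0\eta_\alpha)$. By \eqref{eq:L}, up to terms of order zero, the components of $Lw$ include
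\[
\partial_iX_l+\partial_lX_i,\qquad\partial_iX_\alpha,\qquad\partial_i\mu+(\text{terms linear in }\partial X).
\]
We also have the identity
\[
2\partial_i\partial_lX_s=\partial_i(\partial_lX_s+\partial_sX_l)+\partial_l(\partial_iX_s+\partial_sX_i)-\partial_s(\partial_iX_l+\partial_lX_i).
\]
It follows that $\partial(Lw)=\Sigma\,\partial^2w+(\text{terms linear in }\jet w)$, where the matrix $\Sigma(x)$ is injective. Injectivity persists for $L_a$ with $a$ small, since the coefficients of $L_a$ tend to those of $L_0=L$ in $C^1$. Multiplying by $(\Sigma^T\Sigma)^{-1}\Sigma^T$ and using the Leibniz rule, we obtain
\begin{equation}\label{eq:second}
\partial^2w=\sum_s\partial_s(P^s_aL_aw)+B_a\jet w
\end{equation}
in the sense of distributions. The matrices $P^s_a$ and $B_a$ converge uniformly as $a\to0$, and are smooth for $a=0$.

\paragraph{The regularized Poincar\'e operator}
Let $\Omega\subset\R^d$ be bounded and star-shaped with respect to a ball. Let $\theta$ be a smooth function supported in that ball, with $\int\theta=1$. For a vector field $\psi$ set
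\[
\mathsf R\psi(x)=\int\theta(y)\,(x-y)\cdot\int_0^1\psi(y+t(x-y))\,dt\,dy .
\]
Then $\mathsf R\psi|_\Omega$ depends only on $\psi|_\Omega$, and $\mathsf R(\partial\chi)=\chi-\int\theta\chi$ for scalar $\chi$. Costabel and McIntosh \cite[Sec.~3]{CM10} proved that $\mathsf R$ is a pseudodifferential operator of order $-1$, with symbol locally in $S^{-1}_{1,0}$, and that it maps $W^{s,q}(\Omega)$ boundedly to $W^{s+1,q}(\Omega)$ for all integers $s$ and $1<q<\infty$.

We need two consequences. First, the operators $\mathsf R\partial_s$ have order zero, so they are bounded on $L^2(\Omega)$ and of weak type $(1,1)$. By interpolation, their norm on $L^q(\Omega)$ is at most $C/(q-1)$ for $1<q\le2$. Second, the kernel of $\mathsf R$ is continuous off the diagonal and bounded by $C|x-y|^{1-d}$. So $\mathsf R$ is compact on $L^1(\Omega)$, and maps it into $L^q(\Omega)$ for some $q>1$.

Since $\partial\M$ is Lipschitz, $\M$ has a finite cover by relatively open coordinate patches whose interiors are domains $\Omega$ of this kind.

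\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
On each patch, apply $\mathsf R$ twice to \eqref{eq:second} with $a=0$. This recovers $w$ up to an affine function that depends continuously on $w\in L^1$. Summing with a partition of unity gives
\[
w=\mathsf ALw+\mathsf Kw\qquad\text{for }w\in W^{1,q},
\]
where $\mathsf A:W^{m,q}\to W^{m+1,q}$ and $\mathsf K:W^{m+1,q}\to W^{m+2,q}$ are bounded for all $m\ge0$. In particular, $\mathsf K$ is compact on each $W^{m+1,q}$.

Let $\Pi_0$ be the Riesz projection of $\mathsf K$ on $W^{1,q}$ for the eigenvalue $1$, or zero if $1$ is not an eigenvalue. Its range is finite-dimensional, and consists of smooth sections because $\mathsf K$ gains a derivative. The operator $I-\mathsf K+\Pi_0$ is invertible on $W^{1,q}$. On $W^{m+1,q}$ it is an injective compact perturbation of the identity, and so it is invertible there too. Put $T_0=(I-\mathsf K+\Pi_0)^{-1}\mathsf A$. Then
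\[
T_0L=I-\mathsf F,\qquad\mathsf F=(I-\mathsf K+\Pi_0)^{-1}\Pi_0,
\]
and the range $\mathcal W$ of $\mathsf F$ is a finite-dimensional space of smooth sections.

The rule $Lw\mapsto(I-\Pi)w$ is well defined on $L\mathcal W$. By the Hahn--Banach theorem, it extends to a bounded operator $J:L^q\to(I-\Pi)\mathcal W$. Define
\[
T=(I-\Pi)\big(T_0+J(I-LT_0)\big).
\]
This operator has the stated mapping properties, $\Pi T=0$, and
\[
TL=(I-\Pi)(I-\mathsf F+JL\mathsf F)=(I-\Pi)(I-\Pi\mathsf F)=I-\Pi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:endpoint}]
If the lemma fails, there are $a_j\to0$, $q_j\in(1,2]$ and Lipschitz $v_j$ with
\[
\Pi v_j=0,\qquad\|v_j\|_{1,1}=1,\qquad\|L_{a_j}v_j\|_{q_j}/(q_j-1)\to0.
\]
On each patch, apply $\mathsf R$ once to \eqref{eq:second}:
\[
\partial v_j=\sum_s\mathsf R\partial_s(P^s_{a_j}L_{a_j}v_j)+\mathsf R(B_{a_j}\jet v_j)+\int\theta\,\partial v_j.
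\]
The first term tends to zero in $L^1$, and the other two are precompact in $L^1$. With Rellich's theorem, a subsequence of $v_j$ converges in $W^{1,1}$. Its limit $v$ satisfies $\|v\|_{1,1}=1$, $\Pi v=0$ and $Lv=0$. In the limit, $\partial v=\mathsf R(B_0\jet v)+\int\theta\,\partial v$ on each patch, so $v\in W^{1,q}$ for some $q>1$. Lemma~\ref{lem:inverse} gives $v=TLv=0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{prop:generic}}\label{app:generic}

Suppose that a submanifold carries a non-zero parallel pair $(X,A)$. Restrict the pair to a small surface in it, chosen through a point where $X\ne0$ if there is one. Take any chart of $\N$ containing the chosen point. After translating and permuting the coordinates, the surface is a graph $\sigma(x_1,x_2)=(x_1,x_2,\zeta(x_1,x_2))$ with $\zeta(0)=0\in\R^{n-2}$. Put $e_i=\partial_i\sigma(0)$. By \eqref{eq:curvD}, one of the following holds:
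\begin{enumerate}
\item $X(0)\neq0$, and the $2$-form $\Upsilon=(\Lie R)(\partial_1\sigma,\partial_2\sigma,\cdot,\cdot)$ vanishes along $\sigma$.
\item $X\equiv0$, $\nabla A=0$, $A(0)\ne0$, $A(0)e_1=0$, and $\Upsilon=[R(\partial_1\sigma,\partial_2\sigma),A]$ vanishes along $\sigma$.
\end{enumerate}
We show that, for large $m$, this confines the $(m+3)$-jet of $\h$ at the point to a semi-algebraic set of codimension greater than $n$.

\paragraph{The equations}
For each multi-index $\gamma$ in two variables with $|\gamma|\le m$, expand $\partial^\gamma\Upsilon(0)$. Eliminate the derivatives of $(X,A)$, in a fixed order, using the equation $\D(X,A)=0$. This gives equations $P_\gamma=0$, where $P_\gamma$ is a rational function of the $(m+3)$-jet of $\h$, of $(X,A)(0)\in\R^n\times\R^{n\times n}$, and of the $(m+1)$-jet of $\zeta$. Its denominators are powers of $\det\h(0)$. The number of variables other than the jet of $\h$ is at most
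\[
N_m=n+n^2+(n-2)\tfrac{(m+2)(m+3)}2.
\]

\paragraph{Their rank}
For $|\gamma|=j$, the function $P_\gamma$ involves derivatives of $\h$ up to order $j+3$ in the first case, and up to order $j+2$ in the second. Add to $\h$ a symmetric tensor $\kappa$ whose entries are homogeneous polynomials of this top degree. Up to a non-zero constant, the principal part of the change in curvature is
\[
\varrho(\kappa)_{abcd}=\partial_b\partial_c\kappa_{ad}+\partial_a\partial_d\kappa_{bc}-\partial_a\partial_c\kappa_{bd}-\partial_b\partial_d\kappa_{ac}.
\]
Let $\bar\varrho(\kappa)$ be the $\Lambda^2\R^n$-valued polynomial $\varrho(\kappa)(e_1,e_2,\cdot,\cdot)$, restricted to the plane spanned by $e_1,e_2$. The degree-$j$ Taylor term of $\Upsilon$ changes by $\bar\varrho(\partial_{X(0)}\kappa)$ in the first case. In the second it changes by $[\bar\varrho(\kappa),A(0)]$, with an index raised by $\h(0)$.

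The map $\bar\varrho$ sends tensors of degree $j+2$ onto the $\Lambda^2\R^n$-valued homogeneous polynomials of degree $j$ in two variables. To see this, use linear coordinates in which $e_1,e_2$ are the first basis vectors. Let $\psi=\psi(x_1,x_2)$, and let $\alpha,\beta>2$ be distinct. Each of the following choices of $\kappa$, with all other entries zero, produces a single component of $\bar\varrho(\kappa)$:
\[
\begin{array}{c|cccc}
\kappa&\kappa_{11}=\psi&\kappa_{11}=x_\alpha\psi&\kappa_{22}=x_\alpha\psi&\kappa_{1\alpha}=\kappa_{\alpha1}=x_\beta\psi\\\hline
\text{component}&(1,2)&(1,\alpha)&(2,\alpha)&(\alpha,\beta)\\
\text{value}&-\partial_2^2\psi&-\partial_2\psi&\partial_1\psi&-\partial_2\psi
\end{array}
\]
All these values can be prescribed arbitrarily.

In the first case, $\partial_{X(0)}$ maps polynomials of degree $j+3$ onto those of degree $j+2$. So the rank of $(P_\gamma)_{|\gamma|=j}$ with respect to $\kappa$ is $(j+1)n(n-1)/2\ge(j+1)(n-1)$.

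In the second case, $A(0)$ is skew and its kernel has dimension $s$ with $1\le s\le n-1$. The commutator with $A(0)$ is injective on $\ker A(0)\wedge(\ker A(0))^\perp$, which has dimension $s(n-s)\ge n-1$. So the rank is again at least $(j+1)(n-1)$.

The Jacobian of the whole system with respect to the homogeneous parts of $\h$ is block triangular. Its rank is therefore at least
\[
r_m=(n-1)\tfrac{(m+1)(m+2)}2 .
\]

\paragraph{Conclusion}
In each case, the solutions of the system that satisfy the stated conditions on $(X,A)(0)$ form a semi-algebraic set of codimension at least $r_m$. By the Tarski--Seidenberg theorem, its projection to the space of jets of metrics is semi-algebraic, of codimension at least $r_m-N_m$. This number tends to infinity with $m$. Fix $m$ for which it exceeds $n$.

Let $\mathcal B$ be the closure of the union of these projections, over the two cases and all permutations of the coordinates. It is semi-algebraic, hence a finite union of submanifolds, each of codimension greater than $n$. Cover $\N$ by finitely many compact coordinate balls. The set of metrics whose $(m+3)$-jets avoid $\mathcal B$ on each of these balls is open, because $\mathcal B$ is closed. It is dense by Thom's transversality theorem. Every metric in this set has the required property. \qed

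%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
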